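\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of the Limit Drift Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin and \'Swi\c{a}tek proved that the drift of the renormalization
fixed point for Fibonacci critical circle coverings has a finite limit
as the critical order $\ell$ tends to infinity, and they wrote the
limit as a contour integral. We give a short proof. In the coordinate
defined by the invariant measure, the three fixed points that collide
in the limit are exactly $0$ and $\pm a$. This symmetry lets us compare
the logarithm of the map with $\ell\log|1-a^2/u^2|$ and pass to the
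limit on the real line. The result is a real formula for the limit
drift, from which the contour formula follows. We also show that the
tangency condition on the contour has to be read in the same coordinate.
\end{abstract}

\section{Introduction.}
An attractor of an interval map is called wild if its basin has positive
Lebesgue measure but is of the first category. Bruin, Keller, Nowicki
and van Strien~\cite{bkns} found such attractors for Fibonacci unimodal
maps of high critical order, by comparing the dynamics with a random
walk. For Fibonacci critical coverings of the circle, Levin and
\'Swi\c{a}tek~\cite{limit} attached a number $\vartheta(\ell)$, the
drift, to the fixed point of renormalization of odd critical order
$\ell$. Its sign decides whether that map has a wild attractor;
compare~\cite{ms} for unimodal maps. Their main theorem states that
$\vartheta(\ell)$ tends to a finite limit, given by a contour integral
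for the map of infinite criticality.

The proof in~\cite{limit} deforms the contour, for every finite $\ell$,
along a complex backward orbit of a nearly parabolic map. It needs
control of four Taylor coefficients of that map, followed by estimates
of the orbit which are uniform in both time and $\ell$
(Theorem~2 and Section~4 there). The sequel~\cite{complex} treats complex
Feigenbaum maps along similar lines. We know of no other proof.

Here those estimates are replaced by one telescoping sum on the real
line. The contour enters only after the limit has been taken. We do not
address the sign of the limit; a computer-assisted evaluation reported
in~\cite{complex} finds it negative.

\paragraph{The maps.}
For each odd $\ell\geq3$, renormalization of Fibonacci coverings has a
unique fixed point~\cite{univ}. It is described by a number
$\tau_\ell<-1$ and an increasing function $\phi_\ell$ with a zero
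$x_{0,\ell}$ of order $\ell$, such that
\[
\phi_\ell=\tau_\ell^2\,\phi_\ell\,\tau_\ell^{-1}\phi_\ell\,\tau_\ell^{-1},
\qquad \phi_\ell(0)=1 .
\]
Let $X_\ell<0$ solve $\phi_\ell(X_\ell)=\tau_\ell X_\ell$, and put
$p_\ell=\tau_\ell^2X_\ell$ and $J_\ell=(p_\ell,X_\ell)$.

\paragraph{The drift.}
For all but countably many $x\in J_\ell$ there is exactly one integer
$m(x)$ with
\[
\Phi_\ell(x):=\tau_\ell^{-m(x)}\phi_\ell(x)\in J_\ell .
\]
The induced map $\Phi_\ell$ has a unique invariant probability density
$f_\ell$, and
\[
\vartheta(\ell):=-\int_{J_\ell}m(x)f_\ell(x)\,dx .
\]

\paragraph{The method and its sources.}
In the coordinate $u=\int_{p_\ell}^xf_\ell$, the drift is essentially
$\int_0^1\log|\phi_\ell|\,du$. The integrand tends to $-\infty$ at the
critical point $u=a$ and to $+\infty$ at $u=0$. As $\ell\to\infty$ the
two singularities merge and their large contributions have to cancel. We
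show that
\[
\log|\phi_\ell|=\ell\log|1-a^2/u^2|+O(1+|\log u|)
\]
uniformly in $\ell$. The first term has an elementary integral, which
exhibits the cancellation.

The coordinate $u$ and the two identities of Section~\ref{s:id} are due
to Levin and \'Swi\c{a}tek~\cite{limit}. We prove them again, along with
the convergence of densities. The new step is to evaluate one of the
identities on a periodic orbit and to use the resulting exact symmetry.
Comparing a nearly parabolic map with the time function of a vector
field, and estimating a Fatou coordinate by Koebe's theorem, are
standard devices; see~\cite{shi,be}. What we quote without proof is the
description of $\phi_\ell$ and its limit from~\cite{common}, and
classical results on univalent functions and expanding maps.

\paragraph{A correction.}
Theorem~1 of~\cite{limit} includes a condition that the contour be
nearly vertical at its endpoint. The condition is printed in the
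original coordinate, but proved in the coordinate $u$. The two readings
are not equivalent. We prove the theorem with the condition in the
coordinate $u$, and show in Section~\ref{s:coord} that no arc satisfies
it in the original one. References to~\cite{limit} and~\cite{common}
follow the arXiv versions.

\section{The Induced Map and Its Density}
From now on $\ell$ is a large odd integer or $\infty$, and constants do
not depend on it. We omit the index in arguments that involve a single
value of $\ell$. For an open interval $I$ write
$\CC_I=(\CC\setminus\RR)\cup I$. Put
\[
T=\log\tau^2,\qquad G(z)=\tau^{-1}\phi(\tau^{-1}z),\qquad
\Gamma(z)=\tau\phi(\tau^{-2}z).
\]

\begin{fact}[{\cite[Lemma 2.1]{common}}]\label{f:finite}
Let $\ell$ be finite. Then $\tau<p<x_0<X<0$. On $(p,\tau x_0)$ we have
$\phi=E^\ell$, where $E$ is an increasing diffeomorphism onto
$(-\infty,|\tau|^{2/\ell})$ with $E(x_0)=0$. The inverse $E^{-1}$ extends
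to a univalent map from $\CC_{(-\infty,|\tau|^{2/\ell})}$ into
$\CC_{(p,\tau x_0)}$. Moreover,
\begin{equation}\label{e:fe}
G=\Gamma\circ\Gamma,\qquad \phi\circ G=\tau^{-2}\phi .
\end{equation}
The points $\Gamma(x_0)<p<x_0$ are fixed by $G$, and the outer two have
multiplier $e^{-T/\ell}$.
\end{fact}

\begin{fact}[{\cite[Theorems 1, 3 and 4]{common}}]\label{f:limit}
As $\ell\to\infty$, the numbers $\tau_\ell$, $X_\ell$, $x_{0,\ell}$ have
limits, which satisfy $\tau_\infty<-1$ and
$\tau_\infty<p_\infty=x_{0,\infty}<0$. On
$(x_{0,\infty},x_{0,\infty}/\tau_\infty)$ the maps $\phi_\ell$ converge
locally uniformly to an increasing analytic diffeomorphism $\phi_\infty$
onto $(0,\tau_\infty x_{0,\infty})$, where
$\tau_\infty x_{0,\infty}<\tau_\infty^2$. For some $\kappa>0$,
\[
G_\infty(x_{0,\infty}+t)=x_{0,\infty}+t-\kappa t^3+O(t^4).
\]
\end{fact}

\paragraph{Convergence in the plane.}
The inverse of $\log\phi_\ell$ is $h_\ell(w)=E_\ell^{-1}(e^{w/\ell})$. It
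is univalent on $\{|\Im w|<\pi\ell\}\setminus[T_\ell,\infty)$, and its
values avoid a fixed half-line. By the theorems of Montel, Vitali and
Hurwitz, $h_\ell$ converges locally uniformly on
\[
U=\CC\setminus[T_\infty,\infty)
\]
to a univalent map $h_\infty$, which is real exactly at real points.
Thus $\log\phi_\infty=h_\infty^{-1}$ is holomorphic on the simply
connected domain
\[
\Omega=h_\infty(U)=(\log\phi_\infty)^{-1}(U),
\]
and $\phi_\ell\to\phi_\infty$ locally uniformly there. The set
$\Omega\cap\RR$ is an open interval which begins at $x_{0,\infty}$ and
contains $X_\infty$ and $\tau_\infty X_\infty$. So $G_\ell$ and
$\Gamma_\ell$ converge uniformly on a complex neighborhood of
$x_{0,\infty}$, and~(\ref{e:fe}) persists in the limit.

\subsection{Inverse branches.}
Fix $I=(b,0)$ with $\tau_\infty<b<x_{0,\infty}$. For large $\ell$ we have
$\tau_\ell<b<p_\ell$, and the intervals $J_\ell$ lie in a fixed compact
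subset of $I$.

The image $\phi(J)$ is $(-\infty,\tau X)$ for finite $\ell$ and
$(0,\tau X)$ for $\ell=\infty$. Up to countable sets, $(0,\tau X)$ is the
union of the intervals $\tau^mJ$ with $m$ odd and negative, and
$(-\infty,0)$ is the union of those with $m$ even. Let $\mathcal M$ be
the set of those $m$ for which $\tau^mJ\subset\phi(J)$. Every branch of
$\Phi$ is onto $J$, and the inverse branches are
$\psi_m(z)=\phi^{-1}(\tau^mz)$, $m\in\mathcal M$. With principal values,
\[
\psi_m(z)=h(\log(\tau^mz))\quad(m\text{ odd}),\qquad
\psi_m(z)=E^{-1}\bigl(-(-\tau^mz)^{1/\ell}\bigr)\quad(m\text{ even}).
\]
In the first case $\tau^mI\subset(0,1)$, and in the second
$\tau^mI\subset(-\infty,0)$. Hence each $\psi_m$ maps $\CC_I$ univalently
into $\CC_{(p,0)}\subset\CC_I$.

\subsection{Convergence of the densities.}
\begin{fact}[R\'enyi's theorem; see {\cite{renyi}, \cite[Chapter V]{mvs}}]
\label{f:renyi}
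Let a map of an interval $J$ consist of countably many diffeomorphisms
onto $J$ whose domains have full measure. Suppose that the branches of
all its iterates have uniformly bounded distortion, and that the lengths
of the domains of the branches of the $n$-th iterate tend to $0$. Then
the map has exactly one absolutely continuous invariant probability
measure.
\end{fact}

\begin{prop}\label{p:dens}
The map $\Phi_\ell$ has a unique invariant probability density $f_\ell$.
It extends holomorphically to $\CC_I$, is positive on $I$, and satisfies
\begin{equation}\label{e:pf}
f_\ell=\sum_{m\in\mathcal M}(-1)^m\psi_m'\cdot f_\ell\circ\psi_m
\end{equation}
on $\CC_I$. Furthermore, $f_\ell\to f_\infty$ locally uniformly on $\CC_I$.
\end{prop}

\begin{proof}
Let $\psi$ be an inverse branch of $\Phi^n$. It is univalent on $\CC_I$,
so on every compact $K\subset\CC_I$ Koebe's theorem gives
\begin{equation}\label{e:koebe}
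C_K^{-1}|\psi(J)|\leq|\psi'|\leq C_K|\psi(J)| .
\end{equation}
The ratio of the hyperbolic metrics of $\CC_I$ and $\CC_{(p,0)}$ at
$x\in J$ is $\frac{|b|(x-p)}{|p|(x-b)}$. This is at most its value at $X$,
which is less than $1$. By the Schwarz lemma, $|\psi(J)|$ is
exponentially small in $n$. So Fact~\ref{f:renyi} applies.

Let $P$ be the transfer operator, given by the right side
of~(\ref{e:pf}). Then $P^n1=\sum_\psi\pm\psi'$, with all terms positive
on $I$, and $\sum_\psi|\psi(J)|=|J|$. By~(\ref{e:koebe}) the functions
$P^n1/|J|$ are holomorphic and locally bounded on $\CC_I$, and locally
bounded away from $0$ on $I$, uniformly in $n$ and $\ell$. A limit of
their Ces\`aro means is an invariant density on $J$. It therefore extends
$f_\ell$, and it obeys the same bounds. By the Schwarz lemma all the sets
$\psi_m(K)$ lie in one compact subset of $\CC_I$. Hence the series
in~(\ref{e:pf}) converges absolutely and locally uniformly, and the
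equation extends from $J$ to $\CC_I$.

The $f_\ell$ form a normal family. Also $\Phi_\ell\to\Phi_\infty$ at all
but countably many points of $J_\infty$. For bounded continuous $\chi$,
bounded convergence lets us pass to the limit in
\[
\int_{J_\ell}(\chi\circ\Phi_\ell)f_\ell\,dx=\int_{J_\ell}\chi f_\ell\,dx .
\]
So every limit function is an invariant density of $\Phi_\infty$, and
equals $f_\infty$.
\end{proof}

\section{The Limit of the Drift}
Define the integrated density
\[
M_\ell(z)=\int_{p_\ell}^zf_\ell(\zeta)\,d\zeta,\qquad z\in\CC_I .
\]
It maps $J_\ell$ onto $(0,1)$. By Proposition~\ref{p:dens}, there is
$\eta>0$ such that the inverses $M_\ell^{-1}$ are univalent, and converge
uniformly, on the open $\eta$-neighborhood $S$ of $[0,1]$. We may
decrease $\eta$ at will.

In the following statement, symbols without an index refer to $\ell=\infty$.

\begin{theo}\label{t:main}
Put $A=\kappa^{-1}f(x_0)^2\log|\tau|$. The drifts have a finite limit,
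namely
\begin{equation}\label{e:real}
\lim_{\ell\to\infty}\vartheta(\ell)=-\frac1{\log|\tau|}\left[A+
\int_{x_0}^X\left(\log\frac{\phi(x)}{|x|}+\frac A{M(x)^2}\right)f(x)\,dx\right],
\end{equation}
where the integral converges absolutely.

For every open neighborhood $D_0$ of $[x_0,X]$ there is an arc
$\theta:[0,1)\to\Omega\cap D_0$, piecewise smooth on compact subsets of
$[0,1)$, such that:
\begin{enumerate}
\item $\theta(0)=X=\tau^{-2}x_0$, $\lim_{t\to1}\theta(t)=x_0$, and
$\Im\theta(t)>0$ for $0<t<1$;
\item some simply connected open subset of $\Omega\cap D_0$ contains both
the arc and the segment $(x_0,X]$;
\item $\displaystyle\limsup_{t\to1}
\frac{|\Re M(\theta(t))|}{|M(\theta(t))|^3\log|M(\theta(t))|^{-1}}<\infty$.
\end{enumerate}
For any continuous branch of the logarithm along this arc,
\begin{equation}\label{e:contour}
\lim_{\ell\to\infty}\vartheta(\ell)=\frac1{\log|\tau|}\lim_{\epsilon\to0}
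\Re\int_0^{1-\epsilon}\log\frac{\phi(\theta(t))}{\theta(t)}\,
f(\theta(t))\,\theta'(t)\,dt .
\end{equation}
\end{theo}

The second part is the main theorem of~\cite{limit}, with item~3 written
in the coordinate in which it is proved there. The bracket
in~(\ref{e:real}) is the Hadamard finite part of the divergent integral
$\int\log|\phi(x)/x|\,dM(x)$, taken in the coordinate $M$.

\subsection{Two identities.}\label{s:id}
For $u\in(0,1]$ put
\[
L_\ell(u)=\log|\phi_\ell(M_\ell^{-1}(u))| .
\]

\begin{lem}\label{l:drift}
If $L_\ell$ is integrable, then
\[
\vartheta(\ell)=-\frac1{\log|\tau_\ell|}
\int_0^1\bigl(L_\ell(u)-\log|M_\ell^{-1}(u)|\bigr)\,du .
\]
\end{lem}
\begin{proof}
Integrate $m(x)\log|\tau|=\log|\phi(x)|-\log|\Phi(x)|$ against $f\,dx$.
By invariance, $\log|\Phi(x)|$ may be replaced by $\log|x|$.
\end{proof}

Let $\sigma=\tau^2\psi_{-1}$. Near $x_{0,\infty}$ this is the inverse of
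$\Gamma$.

\begin{lem}\label{l:sym}
For $z$ in a fixed neighborhood of $x_{0,\infty}$,
\begin{equation}\label{e:sym}
M(z)+M(\sigma(z))=M(\tau^{-2}z)-M(\tau^{-2}\sigma^2(z)).
\end{equation}
In particular, $M(\Gamma(x_0))=-M(x_0)$.
\end{lem}
\begin{proof}
We have $\psi_m(\tau^{-2}z)=\psi_{m-2}(z)$ and
$\mathcal M-2=\mathcal M\setminus\{-1\}$. So~(\ref{e:pf}) gives
\[
\tau^{-2}f(\tau^{-2}z)=f(z)+\psi_{-1}'(z)f(\psi_{-1}(z)).
\]
Integrate from $p$, using $\tau^{-2}p=\psi_{-1}(p)=X$, to get
\[
M(z)=M(\tau^{-2}z)-M(\tau^{-2}\sigma(z)).
\]
Adding this equation at $z$ and at $\sigma(z)$ proves~(\ref{e:sym}).
Finally, $\sigma$ interchanges $x_0$ and $\Gamma(x_0)$, so the right side
of~(\ref{e:sym}) vanishes at $x_0$.
\end{proof}

\subsection{Reduction of Theorem~\ref{t:main} to two estimates.}
Let $a_\ell=M_\ell(x_{0,\ell})$. For finite $\ell$ this number is
positive, and it tends to $0$. Define
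\[
B_\ell(u)=L_\ell(u)-\ell\log\left|1-\frac{a_\ell^2}{u^2}\right|,\qquad
B_\infty(u)=L_\infty(u)+\frac A{u^2}.
\]

\begin{prop}\label{p:real}
We have $\ell a_\ell^2\to A$, and $|B_\ell(u)|\leq C(1+\log(1/u))$ for
$0<u\leq1$.
\end{prop}

Let $W$ be the component of $\{u\in S:M_\infty^{-1}(u)\in\Omega\}$ which
contains $(0,1]$. It is simply connected, because $M_\infty^{-1}(W)$ is a
component of the intersection of two simply connected domains. The
functions $L_\infty=h_\infty^{-1}\circ M_\infty^{-1}$ and $B_\infty$ are
holomorphic on $W$.

\begin{prop}\label{p:complex}
There are $K,r_0>0$ such that $W$ contains
\[
V=\{re^{i\alpha}:0<r\leq r_0,\ |\alpha|\leq\alpha(r)\},\qquad
\alpha(r)=\frac\pi2-Kr^2\log\frac1r>0,
\]
and $|B_\infty(u)|\leq C\log(1/|u|)$ on $V$.
\end{prop}

Both propositions are proved in Section~\ref{s:est}.

\paragraph{The real formula.}
For $0<a<1$,
\[
\int_0^1\log\left|1-\frac{a^2}{u^2}\right|du
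=(1+a)\log(1+a)+(1-a)\log(1-a)=a^2+O(a^4).
\]
Since $\ell a_\ell^2\to A$, we have $B_\ell\to B_\infty$ pointwise on
$(0,1]$, and the convergence is dominated by Proposition~\ref{p:real}.
Hence $L_\ell$ is integrable and
\[
\int_0^1L_\ell\,du\longrightarrow A+\int_0^1B_\infty\,du .
\]
With $Q=B_\infty-\log(-M_\infty^{-1})$, Lemma~\ref{l:drift} gives
\begin{equation}\label{e:Q}
\lim_{\ell\to\infty}\vartheta(\ell)
=-\frac1{\log|\tau_\infty|}\left[A+\int_0^1Q\,du\right],
\end{equation}
which is~(\ref{e:real}).

\paragraph{The contour formula.}
Now $\ell=\infty$. Choose $S$ so thin that $M^{-1}(S)\subset D_0$, and
put $u_r=re^{i\alpha(r)}$. Consider the following arc in $W$. It goes
straight from $1$ to $r_0e^{i\alpha_1}$, with $\alpha_1>0$ small. It then
follows the circle $|u|=r_0$ to $u_{r_0}$, and continues along $u_r$ as
$r$ decreases to $0$. Let $\theta$ be its image under $M^{-1}$.

Item~1 holds because $M^{-1}$ is univalent on $S$ and increasing on
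$S\cap\RR$, so it preserves the upper half-plane. The set $M^{-1}(W)$
serves for item~2. Item~3 follows from
\begin{equation}\label{e:tan}
0<\Re u_r\leq Kr^3\log(1/r).
\end{equation}

In the variable $u=M(z)$ we have $\log(\phi(z)/z)=Q(u)-A/u^2+i\pi k$ for a
fixed integer $k$. So the integral in~(\ref{e:contour}), stopped at $u_r$,
equals
\[
\int_1^{u_r}Q\,du+\frac A{u_r}-A+i\pi k(u_r-1).
\]
By Cauchy's theorem, $Q$ may be integrated along the real line from $1$
to $r$ and then along the circle to $u_r$. The circular part is
$O(r\log(1/r))$ by Proposition~\ref{p:complex}. Also $\Re(1/u_r)\to0$
by~(\ref{e:tan}). The real part therefore tends to $-\int_0^1Q\,du-A$.
Comparing with~(\ref{e:Q}) proves~(\ref{e:contour}).\qed

\section{Estimates near the Fixed Point}\label{s:est}
Let $g_\ell=M_\ell\circ G_\ell\circ M_\ell^{-1}$. On a small disk
$\Delta=\{|u|\leq\rho\}$, $\rho<1$, these maps converge uniformly to
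\[
g_\infty(u)=u-cu^3+O(u^4),\qquad
c=\frac{\kappa}{f_\infty(x_{0,\infty})^2}=\frac{T_\infty}{2A}.
\]

\subsection{Proof of Proposition~\ref{p:real}.}
Let $\ell$ be finite. By Fact~\ref{f:finite} and Lemma~\ref{l:sym}, the
map $g$ fixes $0$, $a$ and $-a$, and $g'(\pm a)=e^{-T/\ell}$. Write
\[
g(u)=u\bigl(1-(u^2-a^2)q(u)\bigr).
\]
The functions $q_\ell$ are holomorphic on $\Delta$. By the maximum
principle they converge uniformly to $q_\infty=(u-g_\infty(u))/u^3$, and
$q_\infty(0)=c$. Decreasing $\rho$, we may assume that
$|(u^2-a^2)q|\leq1/2$ on $\Delta$ and $q\geq c/2$ on $[0,\rho]$. Since $g$
is increasing, every orbit in $(0,\rho]$ then converges monotonically to
$a$. Moreover,
\begin{equation}\label{e:step}
|\log g(u)-\log u|\geq\frac c4|u^2-a^2|,\qquad 0<u\leq\rho .
\end{equation}

\paragraph{One step.}
Direct calculation gives
\begin{equation}\label{e:ratio}
\frac{1-a^2/g(u)^2}{1-a^2/u^2}=1-a^2s(u),\qquad
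s(u)=q(u)\,\frac{1+g(u)/u}{(g(u)/u)^2}.
\end{equation}
The functions $s_\ell$ are holomorphic and converge uniformly on
$\Delta$, with $s_\infty(0)=2c$. As $u\to\pm a$, the left side
of~(\ref{e:ratio}) tends to $g'(\pm a)$. Thus
\begin{equation}\label{e:mult}
1-a^2s(\pm a)=e^{-T/\ell}.
\end{equation}
It follows that
$\ell a^2=\ell(1-e^{-T/\ell})/s(a)\to T_\infty/(2c)=A$, which is the first
claim.

Consequently the holomorphic functions
\[
R(u)=T+\ell\log(1-a^2s(u))
\]
are uniformly bounded on $\Delta$. They vanish at $\pm a$
by~(\ref{e:mult}), so the maximum principle gives
\begin{equation}\label{e:R}
|R(u)|\leq C|u^2-a^2|,\qquad u\in\Delta .
\end{equation}
By~(\ref{e:fe}) we have $L-L\circ g=T$, and so $B-B\circ g=R$ on
$(0,\rho]\setminus\{a\}$. Together with~(\ref{e:step}) and~(\ref{e:R}),
this yields
\[
|B(u)-B(g(u))|\leq C_1|\log u-\log g(u)| .
\]

\paragraph{Summation.}
Orbits are monotone, so the last inequality telescopes:
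\begin{equation}\label{e:tele}
|B(u)-B(g^n(u))|\leq C_1|\log u-\log g^n(u)|,\qquad n\geq0 .
\end{equation}
On $[\rho/2,1]$ the functions $B_\ell$ converge uniformly, so $|B|\leq C_0$
there. Every $u\in(a,\rho]$ is an iterate of some
$v\in[g(\rho),\rho]\subset[\rho/2,\rho]$. By~(\ref{e:tele}),
\begin{equation}\label{e:bound}
|B(u)|\leq C_0+C_1\log(1/u).
\end{equation}
The function $B$ extends continuously to $a$, because $\phi$ has a zero
of order exactly $\ell$ at $x_0$. So~(\ref{e:bound}) holds at $a$ as well.
For $0<u<a$, let $n\to\infty$ in~(\ref{e:tele}) to get
$|B(u)|\leq|B(a)|+C_1\log(a/u)$. This gives~(\ref{e:bound}) once more.
The case $\ell=\infty$ follows by taking the limit.\qed

\subsection{Proof of Proposition~\ref{p:complex}.}
Now $\ell=\infty$. The limit of~(\ref{e:R}) says that $T-As(u)=O(u^2)$.
Since $s=q\cdot(2+O(u^2))$, we get $q=c+O(u^2)$, that is,
\begin{equation}\label{e:g}
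u-g(u)=cu^3(1+O(u^2)).
\end{equation}

Fix a small $r$. By symmetry it is enough to consider $u=re^{i\alpha}$
with $0\leq\alpha\leq\alpha(r)$. Put $\delta=\pi/2-\alpha$. The constant
$K\geq1$ will be chosen below, and the other constants do not depend on
it. We move along the circle from $\alpha=0$ for as long as
\begin{equation}\label{e:boot}
u\in W\quad\text{and}\quad|B(u)|<\frac{A\delta}{4r^2}.
\end{equation}
By Proposition~\ref{p:real} this holds at the start. We will show that it
never fails.

The point $-A/u^2=Ar^{-2}e^{2i\delta}$ is at distance at least
$A\delta/(2r^2)$ from $[0,\infty)$. So while~(\ref{e:boot}) holds, the
distance $d$ from $w=L(u)$ to $[0,\infty)$ satisfies
\begin{equation}\label{e:d}
d\geq\frac{A\delta}{4r^2}\geq\frac A4\log\frac1r\geq2T .
\end{equation}
Put $z=h(w)=M^{-1}(u)$. The identity $G(z)=h(w-T)$ holds for real $u$
by~(\ref{e:fe}), and it continues analytically along the circle. Since
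$h$ is univalent on the disk of radius $d$ about $w$, Koebe's theorem
gives
\[
z-G(z)=Th'(w)(1+O(1/d)).
\]
Also $u-g(u)=M'(z)(z-G(z))(1+O(r^3))$ and $M'(z)h'(w)=1/L'(u)$.
Using~(\ref{e:g}), (\ref{e:d}) and $T/c=2A$, we obtain
\[
L'(u)=\frac{2A}{u^3}\bigl(1+O(r^2/\delta)\bigr),\qquad\text{so that}\qquad
\left|\frac{\partial}{\partial\alpha}B(re^{i\alpha})\right|\leq\frac C\delta .
\]
Integrating from $\alpha=0$ and using $\delta\geq r^2$ gives
\begin{equation}\label{e:Blog}
|B(u)|\leq|B(r)|+C\log\frac\pi{2\delta}\leq C_2\log\frac1r .
\end{equation}

Choose $K\geq8C_2/A$. Then~(\ref{e:Blog}) gives
$|B(u)|\leq A\delta/(8r^2)$, which is half of the bound
in~(\ref{e:boot}). Furthermore, by~(\ref{e:d}) and~(\ref{e:Blog}) the
point $w$ stays in a compact subset of $U$. Hence $z$ stays in a compact
subset of $\Omega$, and $u$ cannot reach $\partial W$.
Therefore~(\ref{e:boot}) and~(\ref{e:Blog}) hold for all
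$\alpha\leq\alpha(r)$.\qed

\section{The Tangency Condition}\label{s:coord}
This section plays no part in the proof of Theorem~\ref{t:main}. It
justifies the form of item~3, which appears in~\cite{limit} with
$\theta(t)-x_0$ in place of $M(\theta(t))$. Throughout, $\ell=\infty$.
Expanding $M$ at $x_0$ turns our item~3 into
\[
\Re(\theta-x_0)=\frac{f'(x_0)}{2f(x_0)}\,|\theta-x_0|^2
+O\bigl(|\theta-x_0|^3\log|\theta-x_0|^{-1}\bigr).
\]
The quadratic term cannot be removed by another choice of the arc.

\begin{prop}\label{p:no}
No sequence $z_n\in\Omega$ with $z_n\to x_0$ satisfies
$\Re(z_n-x_0)=o(|z_n-x_0|^2)$.
\end{prop}

\begin{lem}\label{l:fprime}
$f'(x_0)>0$.
\end{lem}
\begin{proof}
The map $\phi^{-1}=h\circ\log$ preserves the upper half-plane. So $\phi$
has non-positive Schwarzian derivative on $\Omega\cap\RR$, and
$(\phi')^{-1/2}$ is convex there. From $G'(x_0)=1$ and $\Gamma'(x_0)=-1$
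we get $\phi'(\tau X)=\tau^2>|\tau|=\phi'(X)$. Since $X<\tau X$,
convexity forces $\phi''(X)>0$. Thus both $\Gamma$ and its inverse
$\sigma$ have the expansion
\[
x_0+t\mapsto x_0-t+\gamma t^2+O(t^3),\qquad
\gamma=\tfrac12\tau^{-3}\phi''(X)<0 .
\]
At $z=x_0+t$ the right side of~(\ref{e:sym}) is $O(t^3)$, while the left
side is $(\gamma f(x_0)+f'(x_0))t^2+O(t^3)$. Hence
$f'(x_0)=-\gamma f(x_0)>0$.
\end{proof}

\begin{lem}\label{l:disj}
If $z\in\Omega\setminus\RR$, then $\sigma(z)\notin\Omega$.
\end{lem}
\begin{proof}
The map $\sigma$ sends $\CC\setminus\RR$ injectively into itself. The
identity $\sigma^2(h(w-T))=h(w)$ holds for large negative $w$, hence for
all non-real $w$ by analytic continuation. Suppose that
$\sigma(h(w))=h(w')$ with $w,w'$ non-real. By injectivity,
\begin{equation}\label{e:both}
\sigma(h(w-nT))=h(w'-nT),\qquad n\geq0 .
\end{equation}
Write $h(-nT)=x_0+t_n$, so that $t_n>0$, $t_n\to0$ and
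$t_{n+1}-t_n=O(t_n^3)$. By Koebe's theorem on the disk of radius $nT$
about $-nT$, both $h(w-nT)$ and $h(w'-nT)$ equal $x_0+t_n+O(t_n^3)$. This
contradicts~(\ref{e:both}), since $\sigma'(x_0)=-1$.
\end{proof}

\paragraph{Proof of Proposition~\ref{p:no}.}
Suppose that $z=x_0+t$ runs through such a sequence. Then $z$ is
eventually non-real, and $\Re t^2\sim-|t|^2$. By~(\ref{e:sym}), the point
$u=M(\sigma(z))$ equals $-M(z)+O(t^3)$. Hence
\[
|u|\sim f(x_0)|t|,\qquad \Re u\sim\tfrac12f'(x_0)|t|^2 .
\]
By Lemma~\ref{l:fprime}, eventually $u\in V$. Then $\sigma(z)\in\Omega$ by
Proposition~\ref{p:complex}, contrary to Lemma~\ref{l:disj}.\qed

\end{document}
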